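\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage{mathtools, mathrsfs, enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NNS}{\mathbf{NS}}
\DeclareMathOperator{\Pic}{\mathbf{Pic}}
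\DeclareMathOperator{\charac}{char}

\begin{document}
\title{Sharp Bounds on the Torsion of N\'eron--Severi Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C22; Secondary 14D05, 14G17, 14K15}
\keywords{N\'eron--Severi group, Picard scheme, Lefschetz pencil, Kodaira vanishing}

\begin{abstract}
Consider a smooth connected subvariety $X \subset \PP^r$ of degree $D$, cut out by equations of degree $\leq d$, in any characteristic. We prove that the torsion subgroup scheme of the N\'eron--Severi group scheme of $X$, and therefore the group $(\NS X)_\tor$, has order at most $\min\{2^{(2d)^r},6^{D^2}\}$. In every positive characteristic we construct examples showing that, for the group scheme, neither the exponent $r$ of $d$ (for $r\geq 5$) nor the exponent $2$ of $D$ can be lowered. For the group $(\NS X)_\tor$ we obtain further bounds in terms of the sectional genus $g$, including $8^g$ in characteristic zero.
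\end{abstract}
\maketitle

\section{Introduction}
For a smooth projective variety $X$ over an algebraically closed field $k$, the algebraic equivalence classes of divisors form a finitely generated group $\NS X$. Its torsion subgroup is the group of $k$-points of the finite group scheme
\[ (\NNS X)_\tor = \Pic^\tau X/(\Pic^0 X)_\red. \]
Thus $\#(\NS X)_\tor\leq\#(\NNS X)_\tor$, with equality exactly when the Picard scheme is reduced. When $X\subset\PP^r$ is cut out by equations of degree $\leq d$, Kweon proved in \cite{Kwe1} and \cite{Kwe2}, respectively, that
\[ \#(\NS X)_\tor\leq 2^{d^{r^2+2r\log_2 r}}
\quad\text{and}\quad
\#(\NNS X)_\tor\leq \exp_2\exp_2\exp_2\exp_d\exp_2(2r+6\log_2 r), \]
where $\exp_ab=a^b$. Our purpose is to replace both estimates by one bound with the correct growth in $d$.

\begin{restatable*}{thm}{MainBound}\label{thm:main}
Suppose that $X\subset\PP^r$ is a smooth connected projective variety of degree $D$, cut out by forms of degree $\leq d$. Then
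\[ \#(\NS X)_\tor\leq\#(\NNS X)_\tor\leq\min\left\{2^{(2d)^r},\,6^{D^2}\right\}. \]
\end{restatable*}

\noindent For the group scheme, both exponents are the best possible.

\begin{restatable*}{thm}{Sharpness}\label{thm:sharp}
Suppose that $\charac k>0$.
\begin{enumerate}[label=(\alph*)]
\item For each $r\geq5$ there is $\epsilon>0$ such that, for every large $d$, some smooth connected surface $X\subset\PP^r$ cut out by forms of degree $\leq d$ satisfies $\#(\NNS X)_\tor\geq 2^{\epsilon d^r}$.
\item For each $\epsilon>0$ there are smooth connected projective varieties $X$ of arbitrarily large degree $D$ with $\#(\NNS X)_\tor\geq 2^{D^{2-\epsilon}}$.
\end{enumerate}
\end{restatable*}

\noindent So for fixed $r\geq5$ and a fixed positive characteristic, the logarithm of the largest possible order is $d^r$ up to constant factors. In positive characteristic it is the group scheme that governs the torsion of the abelianized fundamental group, and we get the following consequence.

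\begin{restatable*}{cor}{PiBound}\label{cor:pi}
Suppose that $X\subset\PP^r$ is a smooth connected projective variety of degree $D$, cut out by forms of degree $\leq d$. Then $\pi_1^\et(X)^\ab_\tor$ and $\prod_{\ell\neq\charac k}H^2_\et(X,\mathbb{Z}_\ell)_\tor$ both have order at most $\min\{2^{(2d)^r},6^{D^2}\}$.
\end{restatable*}

\noindent The examples in Theorem~\ref{thm:sharp} owe their size to infinitesimal torsion. If this is disregarded, the method gives more.

\begin{restatable*}{thm}{GroupBound}\label{thm:group}
Suppose that $X\subset\PP^r$ is a smooth connected projective variety of dimension $\geq2$, degree $D$ and sectional genus $g$, cut out by forms of degree $\leq d$.
\begin{enumerate}[label=(\alph*)]
\item In any characteristic, $\#(\NS X)_\tor\leq\min\left\{(4+9g/D)^{4g},\,(rd)^{rd^{r-1}}\right\}$.
\item If $\charac k=0$ and $q=\dim\Pic^0X$, then $\#(\NS X)_\tor\leq 8^{g-q}\leq 3^{rd^{r-1}}$.
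\end{enumerate}
\end{restatable*}

\noindent Exponential growth in $g$ does occur (Lemma~\ref{lem:elliptic}). We do not determine the optimal growth of the group $(\NS X)_\tor$ in terms of $D$ or $d$; see Question~\ref{qst}.

The closest earlier work is due to Gu \cite{Gu}, who proved $\#(\NS X)_\tor\leq(768g^5(g+2))^g$ over $\mathbb{C}$. We use the same general plan. Torsion classes give sections of the Jacobian of a Lefschetz pencil, the singular fibers produce a divisor that is very singular along these sections, and a multiplicity estimate limits their number. Gu builds on Gao and Gu \cite{GG}. Degenerate fibers are also used to bound torsion by Hindry and Silverman \cite{HS} and by Looper and Yap \cite{LY}.

Reaching the sharp exponent, and seeing infinitesimal torsion, requires several additional steps. Our multiplicity estimate measures vanishing by a Harder--Narasimhan filtration. It draws on the successive minima of Ambro and Ito \cite{AI} and on the study of sums of base loci by Nakamaye \cite{Nak} and Lozovanu \cite{Loz}. The auxiliary divisor comes from a Riemann--Roch computation of Mumford \cite{Mum}, which we repeat in arbitrary characteristic. To make the Hodge bundle ample we use a theorem of Yuan \cite{Yua}, which we reprove because we need to control the isogeny. Finally, we show that a failure of Kodaira vanishing makes certain Chern numbers grow quickly enough to pay for cutting $X$ by hypersurfaces of higher degree.

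Section~\ref{sec:surface} reduces the problem to surfaces. Section~\ref{sec:mult} proves the multiplicity estimate, and Section~\ref{sec:theta} constructs the divisor to which it is applied. Section~\ref{sec:bounds} derives the upper bounds. The examples are in Section~\ref{sec:examples}.

Throughout, $k$ is algebraically closed, and its characteristic is arbitrary unless we say otherwise.

\section{Notation}
For a smooth connected variety $X\subset\PP^r$, we write $H$ for the hyperplane class, $K_X$ for a canonical divisor and $\mathscr{N}_X$ for the normal bundle. The sectional genus of $X$ is the genus of a smooth linear section of dimension one. The subgroup scheme $\Pic^\tau X\subset\Pic X$ parametrizes numerically trivial line bundles. The order $\#G$ of a finite group scheme $G$ over a field is the dimension of its coordinate ring. Projective bundles parametrize rank one quotients, and $\equiv$ denotes numerical equivalence.

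We write $K$ for the function field of $\PP^1$ and $\overline{K}$ for an algebraic closure. A \emph{semiabelian model} is a semiabelian scheme $\mathcal{A}\to\PP^1$ whose generic fiber $\mathcal{A}_K$ is an abelian variety. It is quasi-projective, and it is the identity component of the N\'eron model of $\mathcal{A}_K$ \cite[6.4/1 and 7.4/3]{BLR}. Its \emph{Hodge bundle} is the conormal bundle of the zero section. The degree of this bundle is denoted by $\lambda(\mathcal{A})$ and is nonnegative \cite[V.2.2]{FC}. The quotient of a semiabelian model by a finite flat subgroup scheme is again a semiabelian model.

For an ample line bundle $L$ on an abelian variety of dimension $\gamma$, we have $\chi(L)=L^\gamma/\gamma!$. Pulling back by an isogeny multiplies $\chi(L)$ by the degree of the isogeny.

\section{Reduction to Surfaces}\label{sec:surface}
Here $X\subset\PP^r$ is smooth and connected, of dimension $n\geq2$, codimension $c$, degree $D$ and sectional genus $g$. We introduce an integer $w(X)$, for which we will eventually prove
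\begin{equation}\label{eqn:goal}
\#(\NNS X)_\tor\leq 6^{w(X)}.
\end{equation}
In this section we estimate $w(X)$ and reduce \eqref{eqn:goal} to the case $n=2$.

The bundle $\mathscr{P}$ of first order principal parts of $\OO_X(1)$ fits into exact sequences
\begin{equation}\label{eqn:jets}
0\to\Omega_X(1)\to\mathscr{P}\to\OO_X(1)\to0,
\qquad
0\to\mathscr{N}_X^\vee(1)\to\OO_X^{r+1}\to\mathscr{P}\to0.
\end{equation}
The variety $\PP(\mathscr{P})\subset X\times\PP^r$ consists of the pairs $(x,v)$ with $v$ in the embedded tangent space at $x$. Its tautological class $\xi$ comes from the second factor, so it is nef.

\begin{defi}
For $0\leq i\leq n$, put
\[ w_i=w_i(X)=\xi^{n+i}\cdot H^{n-i}=c_i(\mathscr{N}_X(-1))\cdot H^{n-i}, \]
and put $w(X)=\max_iw_i$.
\end{defi}

These numbers are nonnegative, and \eqref{eqn:jets} gives $w_0=D$ and $w_1=2g-2+2D$. If $n=2$, it also gives
\begin{equation}\label{eqn:w surface}
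w_1=K_X\cdot H+3D,\qquad w_2=K_X^2-c_2(X)+4K_X\cdot H+6D.
\end{equation}
Part (a) of the next lemma is the classical double point inequality.

\begin{lem}\label{lem:w bound}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $w_0+\cdots+w_n\leq D^2$.
\item If $X$ is cut out by forms of degree $\leq d$, then $w_i\leq\binom{c}{i}d^{c+i}$ and $w_1\leq c(d-1)D$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Blow up the diagonal of $X\times X$. Let $H_1$ and $H_2$ be the two hyperplane classes and $E=\PP(\Omega_X(1))$ the exceptional divisor, with tautological class $\zeta=(H_2-E)|_E$. The first sequence in \eqref{eqn:jets} shows that
\[ w_i=\sum_{j=0}^i\zeta^{n-1+j}H^{n-j}=H_1^{n-i}\left(H_2^{n+i}-(H_2-E)^{n+i}\right). \]
Hence $D^2-\sum_iw_i=\sum_iH_1^{n-i}(H_2-E)^{n+i}$. The right side is the top self-intersection of the tautological class on $\PP(\mathscr{Q})$, where $\mathscr{Q}$ is any extension of $\OO(H_1)$ by $\OO(H_2-E)$. The image of $\OO^{r+1}\to\OO(H_1)\oplus\OO(H_2)$ is such an extension. It is globally generated, so the number is nonnegative.

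(b) Take general forms $f_1,\dots,f_c$ of degree $d$ vanishing on $X$. They cut out $X$ transversally at a general point. So $\PP(\mathscr{P})$ is an irreducible component, of the expected dimension, of the subscheme of $\PP^r\times\PP^r$ given by
\[ f_j(x)=0,\qquad\sum_lv_l\frac{\partial f_j}{\partial x_l}(x)=0\qquad(1\leq j\leq c). \]
The tangent bundle of $\PP^r\times\PP^r$ is globally generated. Therefore the class
\[ (dH)^c((d-1)H+\xi)^c-[\PP(\mathscr{P})] \]
is represented by a nonnegative cycle \cite[\S12.2]{Ful}. Multiplying by $\xi^{n+i}H^{n-i}$ gives $w_i\leq\binom cid^c(d-1)^i$. Finally, $\mathscr{N}_X^\vee(d)$ is globally generated and has degree $c(d-1)D-w_1$.
\end{proof}

\begin{defi}
An integer $m\geq1$ is admissible for $X$ if $H^1(X,\mathscr{L}(-m))=0$ for every numerically trivial line bundle $\mathscr{L}$.
\end{defi}

In characteristic zero, every $m\geq1$ is admissible by Kodaira vanishing. It is well known that a failure of vanishing produces a twisted differential form; see for instance \cite{Ray,Muk}. This has a numerical consequence.

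\begin{lem}\label{lem:growth}
If $m\geq1$ is not admissible, then $w_{i+1}\geq(2m+1)w_i$ for $0\leq i<n$. In particular, every large integer is admissible.
\end{lem}
\begin{proof}
Let $p=\charac k>0$, and let $\mathscr{M}_0=\mathscr{L}(-m)$ have nonzero $H^1$. By Serre duality and Serre vanishing, high powers of $\mathscr{M}_0$ have no $H^1$. So for some $e\geq0$, the bundle $\mathscr{M}=\mathscr{M}_0^{p^e}$ satisfies $H^1(\mathscr{M})\neq0=H^1(\mathscr{M}^p)$. Let $\mathrm{Fr}$ be the absolute Frobenius. The long exact sequence shows that $(\mathrm{Fr}_*\OO_X/\OO_X)\otimes\mathscr{M}$ has a nonzero section. The differential embeds $\mathrm{Fr}_*\OO_X/\OO_X$ in $\mathrm{Fr}_*\Omega_X$. Hence $\Omega_X\otimes\mathscr{M}^p$ has a nonzero section, and so does $\mathscr{P}\otimes\mathscr{M}^p(-1)$.

This gives an effective divisor on $\PP(\mathscr{P})$ numerically equivalent to $\xi-(p^{e+1}m+1)H$. Its intersection with $\xi^{n+i}H^{n-i-1}$ is nonnegative, which proves the inequality. The last assertion follows because $w_0>0$.
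\end{proof}

\begin{lem}\label{lem:restriction}
If $m$ is admissible and $Y\in|mH|$ is smooth, then $\Pic^\tau X\to\Pic^\tau Y$ has trivial scheme-theoretic kernel.
\end{lem}
\begin{proof}
The map $H^1(\OO_X)\to H^1(\OO_Y)$ on Lie algebras is injective. If $\mathscr{L}$ is numerically trivial and $\mathscr{L}|_Y\simeq\OO_Y$, then the section $1$ lifts to $X$, so $\mathscr{L}\simeq\OO_X$.
\end{proof}

\begin{thm}\label{thm:surface}
There is a smooth connected surface $S\subset X$ such that
\[ w(S)\leq w(X),\qquad\dim\Pic^0S=\dim\Pic^0X,\qquad\#(\NNS X)_\tor\leq\#(\NNS S)_\tor. \]
In characteristic zero, $S$ may be taken to be a linear section.
\end{thm}
\begin{proof}
Suppose that $n\geq3$. Let $m$ be the least admissible integer, and take a smooth $Y\in|mH|$. By the weak Lefschetz theorem, $X$ and $Y$ have the same first Betti number, so their Picard varieties have the same dimension. Lemma~\ref{lem:restriction} then gives an embedding $(\NNS X)_\tor\hookrightarrow(\NNS Y)_\tor$.

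The sequence $0\to\OO_Y(m)\to\mathscr{N}_Y\to\mathscr{N}_X|_Y\to0$ yields
\[ w_i(Y)=mw_i+m(m-1)w_{i-1}\qquad(0\leq i<n), \]
where $w_{-1}=0$. If $m=1$, this is $w_i$. Otherwise Lemma~\ref{lem:growth} applies to $m-1$, and
\[ w_i(Y)\leq\left(\frac{m}{2m-1}+\frac{m(m-1)}{(2m-1)^2}\right)w_{i+1}\leq w_{i+1}. \]
In both cases $w(Y)\leq w(X)$, and we conclude by induction on $n$.
\end{proof}

When only points are counted, linear sections suffice in every characteristic.

\begin{lem}\label{lem:points}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Take a general pencil in $|mH|$, and suppose that all of its members are integral. Let $Y$ be its generic member over $\overline{K}$. Then $(\Pic^\tau X)_{\overline{K}}\to\Pic^\tau Y$ is injective on $\overline{K}$-points.
\item Over some algebraically closed extension of $k$, there is a smooth linear section $S$ of $X$ of dimension two with $\#(\NS X)_\tor\leq\#(\NS S)_\tor$.
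\end{enumerate}
\end{lem}
\begin{proof}
(a) The kernel is finite by the weak Lefschetz theorem. Its points are therefore torsion, and so they are defined over $k$. Let $\mathscr{L}$ be one of them. On the blowup of the base locus, $\mathscr{L}$ is trivial on the generic fiber over $\PP^1$, so it is the class of a multiple of a fiber. That multiple is zero because $\mathscr{L}\equiv0$.

(b) Suppose that $n\geq3$. The conormal variety of $X$ has dimension at most $r-1$. So the hyperplanes tangent to $X$ at infinitely many points form a set of codimension at least two, which a general pencil avoids. The members of such a pencil are connected and Cohen--Macaulay of dimension $\geq2$, with isolated singularities. Hence they are normal and integral. The map in (a) is then injective on points, and it carries one Picard variety onto the other because their dimensions agree. Thus $(\NS X)_\tor\hookrightarrow(\NS Y)_\tor$, and we use induction on $n$.
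\end{proof}

\section{Multiplicities of Divisors on Abelian Varieties}\label{sec:mult}
This section shows that an effective divisor on a semiabelian model cannot be very negative on the zero section unless it has large degree on the generic fiber.

\begin{defi}
An abelian variety $B$ over an algebraically closed field is nondegenerate if $\dim(V+V')=\dim V+\dim V'$ for all irreducible closed subsets $V,V'\subset B$ with $\dim V+\dim V'\leq\dim B$.
\end{defi}

\begin{lem}\label{lem:subadditive}
Let $0<t_1\leq\cdots\leq t_\gamma$ satisfy $t_{i+j}\leq t_i+t_j$ whenever $i+j\leq\gamma$. Then
\[ t_1\cdots t_\gamma\geq\gamma!\,(t_\gamma/\gamma)^\gamma. \]
\end{lem}
\begin{proof}
Rescale so that $t_\gamma=\gamma$, and put $s_j=t_1+\cdots+t_j$. Pairing $t_i$ with $t_{j+1-i}$ gives $2s_j\geq jt_{j+1}$ for $j<\gamma$. This proves $s_j\geq\binom{j+1}{2}$ for $j=\gamma-1$, and hence for $j=\gamma$. It also gives $s_j\geq\frac{j}{j+2}s_{j+1}$, so $s_j\geq\binom{j+1}{2}$ for all $j$ by descending induction. Thus the partial sums of the sequence $j-t_j$ are nonpositive. Since $1/t_j$ is positive and nonincreasing, summation by parts gives
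\[ \sum_j\log\frac{j}{t_j}\leq\sum_j\frac{j-t_j}{t_j}\leq0. \qedhere \]
\end{proof}

For the next two lemmas, let $B$ be a nondegenerate abelian variety of dimension $\gamma\geq1$ over $\overline{K}$, and let $L$ be ample on $B$. Fix ideal sheaves $\OO_B=I_0\supset I_1\supset\cdots$ such that, for $t\geq1$, the subscheme $Z_t$ defined by $I_t$ has support $\{0\}$. Assume that
\begin{equation}\label{eqn:filtration}
I_sI_t\subset I_{s+t},\qquad\text{and the addition map $Z_s\times Z_t\to B$ factors through $Z_{s+t}$.}
\end{equation}
A real index is understood to be rounded up. For $\tau>0$, let $\Bs_\tau$ be the set of common zeros of all sections of $L^n\otimes I_{n\tau}$, viewed as sections of $L^n$, for all $n\geq1$. These closed sets increase with $\tau$.

\begin{lem}\label{lem:sum}
If $\rho>\sigma+\tau$, then $\Bs_\sigma+\Bs_\tau\subset\Bs_\rho$.
\end{lem}
\begin{proof}
Let $x\in\Bs_\sigma$. We first make an observation. Let $R$ be a finite local $\overline{K}$-algebra, and let $M$ be a line bundle on $B_R$ whose closed fiber is algebraically equivalent to $L^n$. Then a section $s$ of $M$ that vanishes on $Z_{(n+2)\sigma}\times\Spec R$ also vanishes on $\{x\}\times\Spec R$. Indeed, the closed fiber of $L^{n+2}\otimes M^{-1}$ is a translate of $L^2$, so it is globally generated and has no higher cohomology. Hence $L^{n+2}\otimes M^{-1}$ has a section $s'$ that is a unit at $x$. The product $ss'$ lies in $H^0(L^{n+2}\otimes I_{(n+2)\sigma})\otimes R$, so it vanishes on $\{x\}\times\Spec R$.

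Now take $y\in\Bs_\tau$ and $s\in H^0(L^n\otimes I_{n\rho})$. To prove $s(x+y)=0$, we may replace $s$ by a power, and so assume that $(n+2)(\sigma+\tau)+2\leq n\rho$. Pull $s$ back to $B\times Z_{(n+2)\tau}$ by the addition map. By \eqref{eqn:filtration}, the pullback vanishes on $Z_{(n+2)\sigma}\times Z_{(n+2)\tau}$. By the observation, it vanishes on $\{x\}\times Z_{(n+2)\tau}$. In other words, the translate $s(x+\cdot)$ vanishes on $Z_{(n+2)\tau}$. Applying the observation to $y$, with $R=\overline{K}$, gives $s(x+y)=0$.
\end{proof}

\begin{lem}\label{lem:length}
If $H^0(L\otimes I_e)\neq0$ for an integer $e>0$, then
\[ \limsup_{t\to\infty}\frac{\operatorname{length}Z_t}{t^\gamma/\gamma!}\leq\chi(L)\left(\frac{\gamma}{e}\right)^\gamma. \]
\end{lem}
\begin{proof}
For $1\leq j\leq\gamma$, put
\[ t_j=\min\left\{e,\ \inf\{\tau>0\mid\dim\Bs_\tau\geq j\}\right\}. \]
This sequence is nondecreasing, and $t_\gamma=e$ by hypothesis. It is subadditive by Lemma~\ref{lem:sum} and nondegeneracy. In particular, $t_1\geq e/\gamma>0$.

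Fix $0<\theta<1$. For $j=\gamma,\dots,1$ in turn, choose $n_j\geq1$ and $s_j\in H^0(L^{n_j}\otimes I_{n_j\theta t_j})$ so that $s_j$ does not vanish identically on any component of the zero locus of $s_{j+1},\dots,s_\gamma$. This is possible because these components have dimension $j>\dim\Bs_{\theta t_j}$: choose a section for each component, raise these sections to a common degree, and take a general linear combination. The zero scheme of $s_1,\dots,s_\gamma$ is then finite, of length $L^\gamma n_1\cdots n_\gamma$.

Trivialize $L$ near $0$, and lift a basis of $\OO_{B,0}/(s_1,\dots,s_\gamma)$ to $\OO_{B,0}$. The products of these lifts with the monomials $s_1^{\alpha_1}\cdots s_\gamma^{\alpha_\gamma}$ span $\OO_B/I_t$. Such a monomial lies in $I_t$ if $\sum_j\alpha_jn_j\theta t_j\geq t$. Counting the remaining monomials gives
\[ \operatorname{length}Z_t\leq(1+o(1))\,\frac{L^\gamma}{\theta^\gamma t_1\cdots t_\gamma}\cdot\frac{t^\gamma}{\gamma!}. \]
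Apply Lemma~\ref{lem:subadditive} and let $\theta\to1$.
\end{proof}

\begin{thm}\label{thm:multiplicity}
Let $\mathcal{B}$ be a semiabelian model of relative dimension $\gamma\geq1$ with ample Hodge bundle, such that $\mathcal{B}_{\overline{K}}$ is nondegenerate. Let $\mathscr{L}$ be a line bundle on $\mathcal{B}$ that is ample on $\mathcal{B}_K$ and has degree $-e<0$ on the zero section. If $H^0(\mathcal{B},\mathscr{L})\neq0$, then
\[ \chi(\mathscr{L}_K)\geq\left(\frac{e}{\lambda(\mathcal{B})}\right)^\gamma. \]
\end{thm}
\begin{proof}
A vector bundle $\mathscr{V}$ on $\PP^1$ is a sum of line bundles. Let $\mathscr{V}^{\geq t}$ be the sum of those of degree $\geq t$. This subbundle is functorial in $\mathscr{V}$, and $\mathscr{V}^{\geq s}\otimes\mathscr{W}^{\geq t}\subset(\mathscr{V}\otimes\mathscr{W})^{\geq s+t}$. The property $\mathscr{V}=\mathscr{V}^{\geq t}$ is preserved by extensions.

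Let $\mathscr{J}$ be the ideal of the zero section and $\mathscr{E}=\mathscr{J}/\mathscr{J}^2$. View $\mathscr{A}_j=\OO_{\mathcal{B}}/\mathscr{J}^{j+1}$ as a bundle of algebras on $\PP^1$. Since $\mathscr{E}$ is ample, every summand of $\mathscr{J}^i/\mathscr{J}^{i+1}=\Sym^i\mathscr{E}$ has degree $\geq i$. So $\mathscr{A}_j^{\geq t}$ is an ideal containing the image of $\mathscr{J}^t$, and the quotient $\mathscr{A}_j/\mathscr{A}_j^{\geq t}$ does not depend on $j\geq t$. It defines a subscheme $\mathcal{Z}_t\subset\mathcal{B}$, finite and flat over $\PP^1$. Call its ideal $\mathscr{I}_t$ and its degree $\ell_t$.

We have $\mathscr{I}_1=\mathscr{J}$ and $\mathscr{I}_s\mathscr{I}_t\subset\mathscr{I}_{s+t}$. For large $j$, addition induces a map $\mathscr{A}_j\to\OO_{\mathcal{Z}_s}\otimes\OO_{\mathcal{Z}_t}$. It kills $\mathscr{A}_j^{\geq s+t}$, because all summands of the target have degree less than $s+t$. Hence \eqref{eqn:filtration} holds on $\mathcal{B}_{\overline{K}}$.

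The sheaf $\mathscr{I}_t/\mathscr{I}_{t+1}$ is killed by $\mathscr{J}$ and is a sum of copies of $\OO(t)$. So $\mathscr{L}\otimes\mathscr{I}_t/\mathscr{I}_{t+1}$ has no nonzero section for $t<e$, and every section of $\mathscr{L}$ lies in $\mathscr{L}\otimes\mathscr{I}_e$. Fix $b>\chi(\mathscr{L}_K)(\gamma/e)^\gamma$. By Lemma~\ref{lem:length}, we have $\ell_t\leq bt^\gamma/\gamma!$ for large $t$.

For all $j$ and $t$, the rank of $\mathscr{A}_j/\mathscr{A}_j^{\geq t}$ is at most $\ell_t$. Therefore
\[ \lambda(\mathcal{B})\binom{j+\gamma}{\gamma+1}=\deg\mathscr{A}_j=\sum_{t\geq1}\rank\mathscr{A}_j^{\geq t}
\geq\sum_{1\leq t\leq jb^{-1/\gamma}}\left(\binom{j+\gamma}{\gamma}-\ell_t\right). \]
Divide by $j^{\gamma+1}/(\gamma+1)!$ and let $j\to\infty$. The result is $\lambda(\mathcal{B})\geq\gamma b^{-1/\gamma}$. Letting $b$ decrease to $\chi(\mathscr{L}_K)(\gamma/e)^\gamma$ proves the theorem.
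\end{proof}

\section{Theta Divisors of Lefschetz Pencils}\label{sec:theta}
Let $S\subset\PP^r$ be a smooth connected surface of degree $D$, and put
\[ G=\Pic^\tau S,\qquad P=(\Pic^0S)_\red,\qquad q=\dim P. \]
Fix $m\geq2$; in characteristic zero we also allow $m=1$. A general pencil in $|mH|$ is a Lefschetz pencil \cite[XVII]{SGA7}. Blowing up its base points gives a fibration $f\colon\widetilde{S}\to\PP^1$ with a section, in which every singular fiber has one node and no other singularity. We will find an effective divisor on the Jacobian of $f$ that is negative on all the sections coming from $G$.

Let $h$ be the genus of the fibers, $\delta$ the number of singular fibers and $\omega$ the relative canonical class. Put $\gamma=h-q$, $\lambda=\deg f_*\omega$ and $\kappa=\omega^2$. We recall the standard relations
\begin{equation}\label{eqn:invariants}
\lambda=\chi(\OO_S)+h-1,\qquad\delta=c_2(S)+m^2D+4(h-1),\qquad12\lambda=\kappa+\delta.
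\end{equation}
Together with adjunction, Noether's formula and \eqref{eqn:w surface}, they give
\begin{equation}\label{eqn:invariants w}
2h-2=mw_1+m(m-3)D,\qquad\kappa-\delta=w_2+(2m-4)w_1-6(m-1)D.
\end{equation}

Fix a prime $\ell\neq\charac k$. The following statement combines \cite[XVIII]{SGA7}, \cite[5.8 and 5.10]{Del1} and \cite[4.3.9]{Del2}.

\begin{thm}[Deligne, Katz, Kazhdan--Margulis]\label{thm:monodromy}
Let $V\subset H^1_\et(\widetilde{S}_{\overline{K}},\mathbb{Q}_\ell)$ be the span of the $\delta$ vanishing cycles in the cohomology of the geometric generic fiber. These cycles are conjugate up to sign under monodromy. The space $V$ is symplectic and complementary to $H^1_\et(S,\mathbb{Q}_\ell)$, and the monodromy group is open in $\mathrm{Sp}(V)$.
\end{thm}

In particular, $\delta\geq\dim V=2\gamma$. For the rest of the section, assume that $\gamma>0$. Then no vanishing cycle is zero, so every fiber of $f$ is integral. The relative Jacobian $J=\Pic^0(\widetilde{S}/\PP^1)$ is a semiabelian model with Hodge bundle $f_*\omega$. Restriction of line bundles defines a homomorphism
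\[ u\colon G\times\PP^1\to J, \]
and $u_K$ has finite kernel. For $\mathscr{L}\in G(k)$, let $\sigma_{\mathscr{L}}\subset J$ be the corresponding section.

\begin{lem}\label{lem:nondegenerate}
Let $B$ be an abelian variety over $\overline{K}$ isogenous to $(J_K/u(P_K))_{\overline{K}}$. Then $B$ is nondegenerate, and it receives no nonzero homomorphism from an abelian variety defined over $k$.
\end{lem}
\begin{proof}
The rational Tate module of $B$ is $V$. Every homomorphism or subvariety is defined over a finite extension of $K$, whose Galois group acts on $V$ through an open subgroup of $\mathrm{Sp}(V)$. Such a subgroup fixes no nonzero vector, which proves the second assertion. Its invariants in $\bigwedge^{2i}V^\vee$ form a line for $0\leq i\leq\gamma$. So any two subvarieties of $B$ of the same dimension have proportional nonzero cohomology classes.

Take an irreducible curve through $0$ that generates $B$. The sum $W_i$ of $i$ copies of this curve has dimension $i$ for $i\leq\gamma$. Hence, for $i+j\leq\gamma$, the pushforward of $[W_i\times W_j]$ under addition is nonzero in cohomology. By proportionality, the same holds for the product of any two subvarieties of dimensions $i$ and $j$. Their sum therefore has dimension $i+j$.
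\end{proof}

Let $\pi\colon\overline{J}\to\PP^1$ be the compactified Jacobian, which parametrizes torsion-free sheaves of rank one and degree zero on the fibers. We use the following description; see \cite{AK1} for the construction, \cite{CKV} for the local structure and \cite{AK2,OS} for the singular fibers.
\begin{enumerate}[label=(J\arabic*)]
\item The variety $\overline{J}$ is smooth and projective, and there is a universal sheaf $\mathscr{F}$. The group scheme $J$ is open in $\overline{J}$ and acts on it. The complement $\Sigma$ is smooth of codimension two, and $\pi$ has the form $xy$ in formal coordinates at each point of $\Sigma$.
\item Let $C$ be a singular fiber of $f$, let $C'$ be its normalization, and let $a,b\in C'$ lie over the node. Let $\mathscr{U}$ be the Poincar\'e bundle on $C'\times\Pic^0C'$, normalized so that $\mathscr{U}_a$ is trivial; then $\mathscr{U}_b$ is algebraically trivial. The corresponding fiber of $\pi$ is obtained from $\PP(\mathscr{U}_a\oplus\mathscr{U}_b)$ by gluing its two distinguished sections transversally, and their common image is a component of $\Sigma$. A quotient of $U_a\oplus U_b$ corresponds to the kernel of the induced map from the direct image of $U$ on $C$ to the skyscraper sheaf at the node.
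\end{enumerate}
In particular, the fibers of $\pi$ are integral. Let $F$ be the class of a fiber. For a line bundle $M$ on $\widetilde{S}$ of relative degree $h-1$, let $\Theta(M)$ be the inverse of the determinant of cohomology of $\mathscr{F}\otimes M$. This line bundle on $\overline{J}$ is independent of the choice of $\mathscr{F}$. It has a canonical section, which vanishes exactly where the cohomology is nonzero.

\begin{lem}[cf.\ Mumford \cite{Mum}]\label{lem:theta}
The bundle $\Theta=\Theta(M)$ is relatively ample, and
\[ \frac{\Theta^{h+1}}{(h+1)!}=\frac{\lambda}{2}-\frac{\delta}{12}. \]
\end{lem}
\begin{proof}
On a smooth fiber, $\Theta$ is a principal polarization. Consider a singular fiber. By the last sentence of (J2), the pullback of $\Theta$ to its normalization is the tautological bundle of $\PP(\Xi\otimes(\mathscr{U}_a\oplus\mathscr{U}_b))$, where $\Xi$ is a principal polarization of $\Pic^0C'$. This pullback is ample and has no higher cohomology. Restriction to the two distinguished sections identifies its space of global sections with the sum of two one-dimensional spaces. The gluing imposes one nontrivial condition. Hence $\Theta$ is ample on every fiber, with $h^0=1$ and no higher cohomology, and it is a principal polarization on every component of $\Sigma$.

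A general line bundle of degree $h-1$ on a fiber of $f$ has no sections. So the canonical section is nonzero on every fiber of $\pi$, and it trivializes $\pi_*\Theta$. Consequently $\chi(\overline{J},\Theta)=1$.

By (J1) there is an exact sequence
\[ 0\to\pi^*(f_*\omega)^\vee\to T_{\overline{J}}\to\pi^*T_{\PP^1}\to\OO_\Sigma\to0. \]
Here the kernel of $d\pi$ is reflexive, so it is determined by its restriction to $J$. By (J2), the normal bundle of $\Sigma$ is a sum of two algebraically trivial line bundles. Thus $\operatorname{ch}(\OO_\Sigma)\equiv\Sigma$ and $\Sigma^2\equiv0$, which gives $\td(\OO_\Sigma)\equiv1-\Sigma/12$. It follows that
\[ \td(\overline{J})\equiv1+\left(1-\frac\lambda2\right)F+\frac{\Sigma}{12}. \]
Since $\Theta^h\cdot F=h!$ and $\Theta^{h-1}\cdot\Sigma=(h-1)!\,\delta$, Riemann--Roch reads
\[ 1=\frac{\Theta^{h+1}}{(h+1)!}+1-\frac\lambda2+\frac{\delta}{12}. \qedhere \]
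\end{proof}

\begin{thm}\label{thm:section}
For every rational number $0<t<\delta/24$, there are an integer $n\geq1$ and a line bundle $\mathscr{M}$ on $J$ such that
\begin{enumerate}[label=(\alph*)]
\item $\mathscr{M}_K$ is numerically $n$ times the principal polarization,
\item $\mathscr{M}$ has degree $-nt$ on $\sigma_{\mathscr{L}}$ for every $\mathscr{L}\in G(k)$, and
\item $H^0(J,\mathscr{M})\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
We write line bundles additively. For $j\in\mathbb{Z}$, put $M_j=M+j(\omega-2M)$ and $\Theta_j=\Theta(M_j)$. Translation by $\omega-2M$ is an automorphism of $\overline{J}$ that pulls $\Theta_j$ back to $\Theta_{j+1}$. By the theorem of the square, $\Theta_{j+1}-2\Theta_j+\Theta_{j-1}$ is trivial on the generic fiber. It is therefore a multiple $\beta F$, and translating shows that $\beta$ is independent of $j$. So
\[ \Theta_j=(1-j)\Theta_0+j\Theta_1+\beta\binom j2F. \]
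Use this formula to define the relatively ample $\mathbb{Q}$-divisor class $\Theta_{1/2}$.

For integers $j$, Lemma~\ref{lem:theta} and Riemann--Roch on $\widetilde{S}$ give
\[ \frac{\Theta_j^{h+1}}{(h+1)!}=\frac\lambda2-\frac\delta{12},
\qquad
\Theta_j\cdot\sigma_{\mathscr{L}}=-\lambda-\frac12M_j\cdot(M_j-\omega). \]
These are polynomial identities in $j$, so they also hold for $j=1/2$. As $M_{1/2}=\omega/2$, we find $\Theta_{1/2}\cdot\sigma_{\mathscr{L}}=-\lambda+\kappa/8=\lambda/2-\delta/8$. The class
\[ T=\Theta_{1/2}-\left(\frac\lambda2-\frac\delta8+t\right)F \]
therefore satisfies
\[ T\cdot\sigma_{\mathscr{L}}=-t,\qquad\frac{T^{h+1}}{(h+1)!}=\frac{\delta}{24}-t>0. \]
For large and divisible $n$, the bundle $nT$ has no higher direct images under $\pi$, so its cohomology vanishes in degrees $\geq2$. Hence $h^0(nT)\geq\chi(nT)>0$. Take $\mathscr{M}=nT|_J$.
\end{proof}

\section{The Order of \texorpdfstring{$(\NNS X)_\tor$}{(NS X)tor}}\label{sec:bounds}
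We now divide $J$ by the image of $G$ and apply Theorem~\ref{thm:multiplicity} to the quotient. An inseparable isogeny can raise the degree of the Hodge bundle. The first lemma shows that the isogenies we need do not.

\begin{lem}\label{lem:quotient}
Let $\mathcal{A}$ be a semiabelian model and $Q$ a finite commutative group scheme over $k$. Let $\mathcal{H}$ be the schematic image of a homomorphism $Q\times\PP^1\to\mathcal{A}$. Then $\mathcal{H}$ is a finite flat subgroup scheme, and $\lambda(\mathcal{A}/\mathcal{H})\leq\lambda(\mathcal{A})$. If equality holds, then $\OO_{\mathcal{H}}$ is a trivial vector bundle on $\PP^1$.
\end{lem}
\begin{proof}
The scheme $\mathcal{H}$ is finite over $\PP^1$ and is the closure of its generic fiber, so it is a flat subgroup scheme. The bundle $\OO_{\mathcal{H}}$ is a subsheaf of a trivial bundle. Thus $\deg\OO_{\mathcal{H}}\leq0$, with equality only if $\OO_{\mathcal{H}}$ is trivial.

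Put $j=\lambda(\mathcal{A})-\lambda(\mathcal{A}/\mathcal{H})$. The relative canonical bundle of a semiabelian model is the pullback of the determinant of its Hodge bundle. So the dualizing sheaf of the finite flat map $\mathcal{A}\to\mathcal{A}/\mathcal{H}$ is the pullback of $\OO(j)$. Base change to the zero section gives $\OO_{\mathcal{H}}^\vee\simeq\OO_{\mathcal{H}}(j)$. Taking degrees, we get $j\rank\OO_{\mathcal{H}}=-2\deg\OO_{\mathcal{H}}$.
\end{proof}

The existence of an isogenous model with ample Hodge bundle is due to Yuan \cite{Yua}. We need it in the following form.

\begin{lem}\label{lem:ample}
Let $\mathcal{B}_0$ be a semiabelian model whose generic fiber receives no nonzero homomorphism from an abelian variety defined over $k$. Then there is a finite flat subgroup scheme $\mathcal{K}\subset\mathcal{B}_0$, supported on the zero section, such that $\mathcal{B}_0/\mathcal{K}$ has ample Hodge bundle and $\lambda(\mathcal{B}_0/\mathcal{K})\leq\lambda(\mathcal{B}_0)$.
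\end{lem}
\begin{proof}
We define isogenous models $\mathcal{B}_j$ recursively. The sections of $\mathcal{B}_j\to\PP^1$ form a group scheme locally of finite type over $k$; let $Q_j$ be its identity component. By Chevalley's structure theorem and the hypothesis, the evaluation map $((Q_j)_\red)_K\to(\mathcal{B}_j)_K$ is zero. So $Q_j$ has only one point, and it is finite. Let $\mathcal{H}_j$ be the image of $Q_j\times\PP^1$ in $\mathcal{B}_j$, and put $\mathcal{B}_{j+1}=\mathcal{B}_j/\mathcal{H}_j$. By Lemma~\ref{lem:quotient}, the nonnegative integers $\lambda(\mathcal{B}_j)$ do not increase.

The Lie algebra of $Q_j$ is the space of sections of the dual of the Hodge bundle of $\mathcal{B}_j$. So if $Q_j$ is trivial, that Hodge bundle is ample, and we are done. Suppose that no $Q_j$ is trivial. Then no $\mathcal{H}_j$ is trivial. Choose $i$ so that $\lambda(\mathcal{B}_j)$ is constant for $j\geq i$. For such $j$ the bundle $\OO_{\mathcal{H}_j}$ is trivial. Maps between trivial bundles on $\PP^1$ are constant, so $\mathcal{H}_j$ is the base change of a local group scheme over $k$. Let $\mathfrak{m}$ be the maximal ideal of the latter.

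Put $\mathcal{K}_j=\ker(\mathcal{B}_i\to\mathcal{B}_j)$. The map $\mathcal{K}_{j+1}\to\mathcal{H}_j$ is flat with kernel $\mathcal{K}_j$. So the powers of $\mathfrak{m}$ filter $\OO_{\mathcal{K}_{j+1}}$ with quotients $(\mathfrak{m}^s/\mathfrak{m}^{s+1})\otimes_k\OO_{\mathcal{K}_j}$. Since $H^1(\PP^1,\OO)=0$, induction shows that every $\OO_{\mathcal{K}_j}$ is trivial. Thus $\mathcal{K}_j$ is the base change of a connected group scheme over $k$, which embeds in $Q_i$. This is impossible, because the orders of the $\mathcal{K}_j$ are unbounded.
\end{proof}

We return to the pencil of Section~\ref{sec:theta}. The map $u_K$ from $G_K$ to the Jacobian of the generic fiber is defined even if $\gamma=0$. Put
\[ a=\#\bigl(u(G_K)/u(P_K)\bigr), \]
where the images are scheme-theoretic. If $\gamma=0$, then $u(P_K)$ is the whole Jacobian, so $a=1$.

\begin{thm}\label{thm:pencil}
Suppose that $\gamma>0$, and put $\Delta=\max\{\kappa-\delta,0\}$. Then
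\[ a\leq\left(\frac{24\lambda}{\delta}\right)^\gamma\leq\left(4+\frac{\Delta}{\gamma}\right)^\gamma. \]
\end{thm}
\begin{proof}
The second inequality follows from $24\lambda=4\delta+2(\kappa-\delta)$ and $\delta\geq2\gamma$.

For the first, we begin by splitting off $P$. By Poincar\'e reducibility, there is a homomorphism $J_K\to P_K$ whose composite with $u|_{P_K}$ is multiplication by a positive integer. Multiply it by a positive integer that kills $G/P$. We obtain $\psi\colon J_K\to P_K$ and $N\geq1$ such that $\psi\circ u$ is multiplication by $N$ on all of $G_K$. With $B_0=J_K/u(G_K)$, the map
\[ (\psi,\mathrm{pr})\colon J_K\to P_K\times B_0 \]
is an isogeny with kernel $u(G[N]_K)$. Let $\mathcal{H}$ be the image of $G[N]\times\PP^1$ in $J$. N\'eron models commute with products, so $J/\mathcal{H}=P\times_k\mathcal{B}_0$ for a semiabelian model $\mathcal{B}_0$ of $B_0$. Lemma~\ref{lem:quotient} gives $\lambda(\mathcal{B}_0)\leq\lambda$. By Lemma~\ref{lem:nondegenerate}, we may form $\mathcal{B}=\mathcal{B}_0/\mathcal{K}$ as in Lemma~\ref{lem:ample}. Let
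\[ \phi\colon J\to P\times_k\mathcal{B} \]
be the resulting finite flat homomorphism, and let $\nu$ be its degree. Every irreducible component of $\ker\phi$ is supported on some $\sigma_{\mathscr{L}}$, and $\phi\circ u=(N,0)$ on $P$.

Let $b$ be the order of $\ker(u|_{P_K})$, which is contained in $P[N]_K$. Since $G=G[N]+P$, the group scheme $u(G[N]_K)$ surjects onto $u(G_K)/u(P_K)$, and the kernel contains $u(P[N]_K)$. Hence
\begin{equation}\label{eqn:nu}
\nu\geq aN^{2q}/b.
\end{equation}

Take $t$, $n$ and $\mathscr{M}$ as in Theorem~\ref{thm:section}, and let $\mathscr{M}'$ be the norm of $\mathscr{M}$ along $\phi$. The norm of a nonzero section of $\mathscr{M}$ is a nonzero section of $\mathscr{M}'$. Choose $x\in P(k)$ so that it remains nonzero on $\{x\}\times\mathcal{B}$, and let $\mathscr{M}''$ be the restriction of $\mathscr{M}'$ to this copy of $\mathcal{B}$. The degree of $\mathscr{M}''$ on the zero section does not depend on $x$, so it equals $\mathscr{M}\cdot[\ker\phi]=-nt\nu$. Theorem~\ref{thm:multiplicity} now gives
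\begin{equation}\label{eqn:lower}
\chi(\mathscr{M}''_K)\geq(nt\nu/\lambda)^\gamma.
\end{equation}

On the generic fiber, $\phi^*$ is bijective on rational N\'eron--Severi groups, and following it by the norm is multiplication by $\nu$. So $\phi^*\mathscr{M}'_K\equiv n\nu\Theta$, where $\Theta$ is the principal polarization. It follows that
\[ \nu\chi(\mathscr{M}'_K)=(n\nu)^h,\qquad
N^{2q}\chi(\mathscr{M}'|_{P_K})=(n\nu)^q\chi\bigl((u|_{P_K})^*\Theta\bigr)\geq(n\nu)^qb. \]
By Lemma~\ref{lem:nondegenerate}, there is no nonzero homomorphism from $P_K$ to the dual of $\mathcal{B}_K$. Hence $\mathscr{M}'_K$ is an exterior tensor product, and \eqref{eqn:nu} yields
\[ \chi(\mathscr{M}''_K)=\frac{\chi(\mathscr{M}'_K)}{\chi(\mathscr{M}'|_{P_K})}\leq\frac{(n\nu)^\gamma N^{2q}}{\nu b}\leq\frac{(n\nu)^\gamma}{a}. \]
Comparison with \eqref{eqn:lower} gives $a\leq(\lambda/t)^\gamma$. Let $t\to\delta/24$.
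\end{proof}

\begin{thm}\label{thm:w}
Every smooth connected projective variety $X\subset\PP^r$ of dimension $\geq2$ satisfies
\[ \#(\NNS X)_\tor\leq6^{w(X)}. \]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:surface}, we may assume that $X=S$ is a surface. Put $w=w(S)$. Let $m$ be the least admissible integer with $m\geq2$, and take a general pencil in $|mH|$. By Lemma~\ref{lem:restriction}, the kernel of $u$ is trivial over every closed point with smooth fiber, and hence over $K$. So $a=\#(\NNS S)_\tor$. We may assume that $\gamma>0$, and then Theorem~\ref{thm:pencil} gives
\[ a\leq4^h\exp(\Delta/4). \]

If $m=2$, then \eqref{eqn:invariants w} gives $h=w_1-D+1\leq w$ and $\Delta\leq w$. Thus $a\leq(4\exp(1/4))^w\leq6^w$.

If $m\geq3$, then $m-1$ is not admissible. Lemma~\ref{lem:growth} gives $w_1\leq w/(2m-1)$ and $1\leq D\leq w/(2m-1)^2$. By \eqref{eqn:invariants w}, we have $\Delta\leq2w$ and
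\[ 2h\leq mw_1+(m^2-3m+2)D\leq\frac{3m^2-4m+2}{(2m-1)^2}\,w\leq w. \]
Thus $a\leq(2\exp(1/2))^w\leq6^w$.
\end{proof}

The main theorem follows at once.

\MainBound
\begin{proof}
The group scheme is trivial if $\dim X\leq1$. Otherwise $\codim X\leq r-2$, so Lemma~\ref{lem:w bound} gives $w(X)\leq\min\{2^{r-2}d^r,D^2\}$. Apply Theorem~\ref{thm:w}, noting that $6\leq2^4$.
\end{proof}

Connectedness affects only the base of the first bound. Indeed, the proof of Lemma~\ref{lem:w bound}(b) bounds the sum of the numbers $w_i$ over all components of codimension $c$. Summing over $i\leq r-c$ and $c\leq r-2$ gives $\#(\NNS X)_\tor\leq6^{2^{r-1}d^r}\leq3^{(2d)^r}$ for disconnected $X$.

\PiBound
\begin{proof}
The first group is the group of $k$-points of the Cartier dual of $(\NNS X)_\tor$; see \cite[Proposition 69]{Sti} and \cite[\S1]{Kwe2}. The second is the part of $(\NS X)_\tor$ of order invertible in $k$, by the Kummer sequence. So both orders are bounded by Theorem~\ref{thm:main}.
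\end{proof}

\GroupBound
\begin{proof}
We may assume that $X$ is not a linear space, so $r\geq3$ and $d\geq2$. Put $c=\codim X\leq r-2$. The numbers $D$, $g$ and $w_1$ are unchanged by passing to a linear section, and Lemma~\ref{lem:w bound}(b) gives
\[ w_1\leq c(d-1)D\leq rd^{r-1}. \]

(a) By Lemma~\ref{lem:points}(b), it suffices to bound $\#(\NS S)_\tor$ for a smooth linear section $S$ of dimension two. The N\'eron--Severi group of a birationally ruled surface is torsion-free. So we may assume that $S$ has nonnegative Kodaira dimension, and then $D\leq D+K_S\cdot H=2g-2$.

Take a general pencil in $|2H|$. Its members are integral. Indeed, a reducible member would be $C_1+C_2$ with $C_1\cdot C_2=1$ and $C_i^2=2H\cdot C_i-1\geq1$. The Hodge index theorem would force $H\cdot C_i=1$, and so $D=1$. By Lemma~\ref{lem:points}(a), the map $u_K$ is injective on geometric points, so $\#(\NS S)_\tor\leq a$.

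We may assume that $\gamma>0$. By \eqref{eqn:invariants w} we have $\Delta\leq w_2$. The Hodge index inequality for the nef classes $\xi$ and $H$ gives $w_2\leq w_1^2/D$. The function $x\mapsto(4+\Delta/x)^x$ is increasing, so Theorem~\ref{thm:pencil} gives
\[ a\leq\left(4+\frac{w_1^2}{Dx}\right)^x\qquad\text{for every }x\geq h=2g-1+D. \]
Taking $x=4g$ and using $w_1\leq6g$ proves the first bound. Taking $x=w_1$ and using $4+c(d-1)\leq rd$ proves the second.

(b) Let $S$ be a linear section as in Theorem~\ref{thm:surface}, and take $m=1$. As in the proof of Theorem~\ref{thm:w}, we have $a=\#(\NS S)_\tor$. We may again assume that $\gamma=g-q>0$ and that $S$ is not birationally ruled. Then $c_2(S)\geq3\chi(\OO_S)$, by the Bogomolov--Miyaoka--Yau inequality \cite{Miy} and the classification of surfaces. Now \eqref{eqn:invariants} gives $\delta\geq3\lambda$, so $a\leq8^{g-q}$ by Theorem~\ref{thm:pencil}. Finally, $2g\leq w_1\leq rd^{r-1}$ and $\sqrt8<3$.
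\end{proof}

\section{Varieties with Large Torsion}\label{sec:examples}
Our last goal is to show that the exponents in Theorem~\ref{thm:main} cannot be lowered. We start from one counterexample to Kodaira vanishing and amplify it by root covers of the kind used by Bloch and Gieseker \cite{BG}.

\begin{thm}[Raynaud \cite{Ray}, Mukai \cite{Muk}]\label{thm:Mukai}
Suppose that $\charac k>0$ and $n\geq2$. Then there are a smooth connected projective variety $X_0$ of dimension $n$ and an ample line bundle $L$ on it with $H^1(X_0,L^{-1})\neq0$.
\end{thm}

\begin{lem}\label{lem:very ample}
Suppose that $\charac k=p>0$, $n\geq2$ and $r\geq2n+1$. Then there is a smooth connected variety $Y\subset\PP^r$ of dimension $n$ such that $H^1(Y,\OO_Y(-1))\neq0$ and the coordinate hyperplanes cut a simple normal crossing divisor on $Y$.
\end{lem}
\begin{proof}
Take $X_0$ and $L$ as in Theorem~\ref{thm:Mukai}. Choose coprime integers $\alpha,\beta$, prime to $p$, such that $L^\alpha$ and $L^\beta$ are very ample. General bases $(x_i)$ and $(x_j')$ of their spaces of sections define a simple normal crossing divisor. Let $\rho\colon Y\to X_0$ be the cover given by
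\[ z_i^\alpha=x_i,\qquad(z_j')^\beta=x_j' \]
in the total space of a direct sum of copies of $L$. It is smooth, and $\rho_*\OO_Y$ is the sum of $\OO_{X_0}$ and negative powers of $L$. So $Y$ is connected and $H^1(Y,\rho^*L^{-1})\neq0$.

The sections $z_i,z_j'$ of $\rho^*L$ define a morphism from $Y$ to a projective space. Suppose that two points of $Y$ with values in a local ring have the same image. They lie over the same point of $X_0$, because the $x_i=z_i^\alpha$ embed $X_0$. Their coordinates then differ by a unit $\zeta$ with $\zeta^\alpha=\zeta^\beta=1$, so they coincide. Thus the morphism is a proper monomorphism, and $\rho^*L$ is very ample. As $r\geq2n+1$, a general choice of $r+1$ sections of $\rho^*L$ gives the required embedding.
\end{proof}

\Sharpness
\begin{proof}
Take $p$, $n$ and $Y\subset\PP^r$ as in Lemma~\ref{lem:very ample}, with $Y$ cut out by forms of degree $\leq d_0$. For $m\geq2$ prime to $p$, let $X_m$ be the preimage of $Y$ under
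\[ \varphi\colon\PP^r\to\PP^r,\qquad(x_0:\cdots:x_r)\mapsto(x_0^m:\cdots:x_r^m). \]
The normal crossing condition makes $X_m$ smooth. It has degree $m^{r-n}\deg Y$ and is cut out by forms of degree $\leq md_0$. We have
\[ \varphi_*\OO_{X_m}=\bigoplus_{j\geq0}\OO_Y(-j)^{\oplus N_j}, \]
where $N_j$ counts the monomials of degree $jm$ in which every exponent is less than $m$. Since $N_0=1$, the variety $X_m$ is connected. Moreover,
\[ \dim H^1(X_m,\OO_{X_m})\geq N_1=\binom{m+r}{r}-r-1. \]
On the other hand, $\dim\Pic^0X_m$ is at most the sectional genus of $X_m$, by the weak Lefschetz theorem. This is at most $w_1(X_m)$, which is $O(m^{r-n+1})$ by Lemma~\ref{lem:w bound}(b). So the Lie algebra of $(\NNS X_m)_\tor$ has dimension at least $m^r/r!-O(m^{r-1})$. If the Lie algebra of a finite group scheme has dimension $s$, then its Frobenius kernel has order $p^s$. Therefore
\[ \log_p\#(\NNS X_m)_\tor\geq\frac{m^r}{r!}-O(m^{r-1}). \]

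For (a), take $n=2$, and choose $m$ prime to $p$ among $\lfloor d/d_0\rfloor$ and $\lfloor d/d_0\rfloor-1$. For (b), take $r=2n+1$. Then $m^r$ is a constant multiple of $(\deg X_m)^{2-1/(n+1)}$, so it suffices to fix $n$ with $1/(n+1)<\epsilon$ and let $m$ grow.
\end{proof}

Elliptic surfaces with many double fibers are a classical source of torsion. They show that in the bound $8^g$ only the base can be improved.

\begin{lem}\label{lem:elliptic}
Suppose that $\charac k\neq2$. For each $b\geq2$ there is a smooth connected projective surface $S$ of degree $12b+24$ and sectional genus $9b+10$ with $\#(\NS S)_\tor\geq4^b$.
\end{lem}
\begin{proof}
Let $C$ be a hyperelliptic curve of genus $b$ and $E$ an elliptic curve. Let $S$ be the quotient of $C\times E$ by the involution that is hyperelliptic on $C$ and is a translation of order two on $E$. Let $E'$ be the quotient of $E$ by this translation. There is a double cover $\rho\colon S\to\PP^1\times E'$ with $\rho_*\OO_S=\OO\oplus\mathscr{M}^{-1}$, where $\mathscr{M}=\OO(b+1)\boxtimes\eta$ and $\eta$ has order two.

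Let $\mathscr{A}$ be the exterior product of $\OO(b+2)$ and a line bundle of degree three. Both $\mathscr{A}$ and $\mathscr{A}\otimes\mathscr{M}^{-1}$ are very ample, so $H=\rho^*\mathscr{A}$ is very ample. We have $H^2=12(b+2)$ and $K_S\cdot H=6(b-1)$, which gives the degree and the genus.

Since $H^1(\mathscr{M}^{-1})=0$, every class in $\Pic^0S$ comes from $E'$ and is trivial on $C\times\{0\}$. So restriction defines a homomorphism $(\NS S)_\tor\to(\Pic^0C)(k)$. The fibration $S\to\PP^1$ has $2b+2$ double fibers $2F_i$. The classes $F_i-F_j$ are torsion and restrict to the differences of Weierstrass points, which generate a group of order $4^b$.
\end{proof}

Theorem~\ref{thm:main} and Lemma~\ref{lem:elliptic} place the largest value of $\log\#(\NS X)_\tor$ between a linear and a quadratic function of the degree. Theorem~\ref{thm:sharp} does not narrow this gap, since its proof detects only infinitesimal torsion.

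\begin{qst}\label{qst}
Do smooth connected projective varieties $X$ of degree $D$ satisfy $\log\#(\NS X)_\tor=O(D\log D)$, at least in characteristic zero?
\end{qst}

\begin{thebibliography}{99}
\bibitem{AK1} A. Altman and S. Kleiman, Compactifying the Picard scheme, \emph{Adv. Math.} 35 (1980), 50--112.
\bibitem{AK2} A. Altman and S. Kleiman, The presentation functor and the compactified Jacobian, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990, 15--32.
\bibitem{AI} F. Ambro and A. Ito, Successive minima of line bundles, \emph{Adv. Math.} 365 (2020); arXiv:1901.09341.
\bibitem{BG} S. Bloch and D. Gieseker, The positivity of the Chern classes of an ample vector bundle, \emph{Invent. Math.} 12 (1971), 112--117.
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem{CKV} S. Casalaina-Martin, J. Kass and F. Viviani, The local structure of compactified Jacobians, \emph{Proc. Lond. Math. Soc.} 110 (2015), 510--542.
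\bibitem{Del1} P. Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.
\bibitem{Del2} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.
\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GG} Z. Gao and K. Gu, Uniformity in rational torsion and small points on abelian varieties, arXiv:2608.22285.
\bibitem{Gu} K. Gu, On the torsion subgroup of the N\'eron--Severi group, arXiv:2610.34115.
\bibitem{HS} M. Hindry and J. Silverman, The canonical height and integral points on elliptic curves, \emph{Invent. Math.} 93 (1988), 419--450.
\bibitem{Kwe1} H. J. Kweon, Bounds on the torsion subgroups of N\'eron--Severi groups, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1902.02753.
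\bibitem{Kwe2} H. J. Kweon, Bounds on the torsion subgroup schemes of N\'eron--Severi group schemes, arXiv:2008.01908.
\bibitem{LY} N. Looper and J. W. Yap, Uniform boundedness of small points on abelian varieties over function fields, arXiv:2603.23396.
\bibitem{Loz} V. Lozovanu, Singular divisors and syzygies of polarized abelian threefolds, arXiv:1803.08780.
\bibitem{Miy} Y. Miyaoka, On the Chern numbers of surfaces of general type, \emph{Invent. Math.} 42 (1977), 225--237.
\bibitem{Muk} S. Mukai, Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics, \emph{Kyoto J. Math.} 53 (2013), 515--532.
\bibitem{Mum} D. Mumford, On the Kodaira dimension of the Siegel modular variety, in \emph{Algebraic Geometry: Open Problems}, Lecture Notes in Math. 997, Springer, 1983, 348--375.
\bibitem{Nak} M. Nakamaye, Seshadri constants on abelian varieties, \emph{Amer. J. Math.} 118 (1996), 621--635.
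\bibitem{OS} T. Oda and C. S. Seshadri, Compactifications of the generalized Jacobian variety, \emph{Trans. Amer. Math. Soc.} 253 (1979), 1--90.
\bibitem{Ray} M. Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in \emph{C. P. Ramanujam: A Tribute}, Springer, 1978, 273--278.
\bibitem{Sti} J. Stix, \emph{Rational Points and Arithmetic of Fundamental Groups}, Lecture Notes in Math. 2054, Springer, 2013.
\bibitem{Yua} X. Yuan, Positivity of Hodge bundles of abelian varieties over function fields, \emph{Compos. Math.} 157 (2021); arXiv:1808.03960.
\end{thebibliography}

\end{document}
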